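\documentclass[prd,twocolumn,nofootinbib,10pt,aps]{revtex4-2}
\usepackage{bm,amsmath,amssymb,hyperref}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ultralight Dark Matter Limits from Rulers and Clocks Referenced to Free Fall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Scalar dark matter coupled to electrons changes the size of solids, but at leading order not the distance between freely falling bodies.
We show that LISA Pathfinder, which measured such a distance against a rigid optical bench, was therefore sensitive to the electron coupling $d_{m_e}$ itself, rather than to its difference from the gluon coupling.
We derive an inequality that converts a measured noise spectrum into a 95\% confidence limit while allowing for arbitrary forces proportional to the field gradient.
With the mission's published noise levels and existing bounds on the photon coupling, it gives $|d_{m_e}|\lesssim30$ for masses from $8\times10^{-18}$ to $2\times10^{-15}$\,eV, and $|d_{m_e}|\lesssim3$ at best.
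Above $7\times10^{-17}$\,eV, this improves the direct limit on $d_{m_e}$ alone, obtained with fiber-linked cavities, by about two to three orders of magnitude.
We also show that the signal underlying that earlier limit cancels for a universally coupled field, whereas ours does not.
\end{abstract}

\maketitle

\noindent
If dark matter consists of very light bosons, it behaves in the Solar System as a classical wave.
A scalar wave that couples to ordinary matter makes the fine-structure constant and the particle masses oscillate~\cite{Arvanitaki2015,Damour2010}.
Atomic frequencies and the dimensions of solids then oscillate as well~\cite{Stadnik2015,Arvanitaki2016}.

Below 1\,Hz, most searches compare two oscillators in one laboratory~\cite{Kennedy2020,Campbell2021,Kobayashi2022,Zhang2023,Filzinger2023,Sherrill2023}.
They constrain the photon coupling $d_e$, and differences such as $d_{m_e}-d_g$ between the electron and gluon couplings.
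Filzinger {\sl et al.}~\cite{Filzinger2025} used separated oscillators (see also Ref.~\cite{Savalle2019}) to set limits on $d_{m_e}$ alone between $10^{-19}$ and $2\times10^{-15}$\,eV.
Their GPS analysis reaches $7\times10^{-17}$\,eV, and higher masses are covered by a comparison of fiber-linked cavities~\cite{Schioppo2022}.
We know of no later direct search that improves on these limits.

Another approach is to compare a solid with the distance between free masses.
This has been proposed for suspended mirrors~\cite{Geraci2019,Grote2019}, and is used at much higher frequencies in gravitational-wave detectors~\cite{Vermeulen2021,Qiao2026}.
Size oscillations have also been studied for future space interferometers~\cite{Jiang2026,Hu2026}.
Data from LISA Pathfinder (LPF) have been used to constrain vector dark matter~\cite{Miller2023,Frerick2024}.
Miller and Mendes~\cite{Miller2023} mention that a scalar would change the size of objects, but derive no response or limit for it.

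In this Letter, we derive that response and obtain new limits on $d_{m_e}$ from the published LPF spectra.
The signal is independent of the dark matter velocity.
Since the differential acceleration of the test masses was measured at the femtometer scale, a 38\,cm baseline outperforms the continental fiber link.
We then apply the same reasoning to Doppler tracking of Cassini, which reaches lower masses.
Every number below is calculated from published results; we have not reprocessed any data.

We set $\hbar=c=1$ and write the field as $\eps=\sqrt{4\pi G}\,\phi$.
A mode with velocity $\vv{v}$, where $v\sim10^{-3}$, is
\begin{equation}\label{eq:mode}
 \eps(t,\vv{x})=\eps_0\cos\left[\omega(t-\vv{v}\cdot\vv{x})\right],
\end{equation}
with $\omega=2\pi f\approx m_\phi$.
If the field supplies the local density $\rho_{\rm DM}=0.4\,{\rm GeV/cm^3}$, then
\begin{equation}\label{eq:Gamma}
 \Gamma\equiv\omega\eps_0=\sqrt{8\pi G\rho_{\rm DM}}=1.09\times10^{-15}\,{\rm s^{-1}}.
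\end{equation}

The linear couplings are normalized as in Refs.~\cite{Damour2010,Filzinger2025}.
The fine-structure constant, electron mass, light-quark masses and QCD scale change by the fractions $d_e\eps$, $d_{m_e}\eps$, $d_{m_q}\eps$ and $d_g\eps$.
Well below its mechanical resonances, a solid follows the Bohr radius~\cite{Stadnik2015,Arvanitaki2016}, so each of its lengths $\ell$ obeys
\begin{equation}\label{eq:solid}
 \delta\ell/\ell=-d_s\,\eps,\qquad d_s\equiv d_e+d_{m_e}.
\end{equation}
An oscillator $A$ has $\delta\nu/\nu=d_A\eps$, with $d_A=d_s$ for a cavity.

The mass of a body changes by $\delta M/M=q\eps$, where $q$ depends on all the couplings and on composition~\cite{Damour2010}.
A free body initially at rest has acceleration $-q\nabla\eps=q\vv{v}\dot\eps$, and hence velocity
\begin{equation}\label{eq:vel}
 \vv{u}=q\,\vv{v}\,\eps.
\end{equation}
We call the coupling universal if $d_e=0$ and all other couplings share one value.
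Every $d_A$ and every $q$ then takes that value, and co-located comparisons see nothing.

Consider first light sent from oscillator $A$ to oscillator $B$ along the unit vector $\vv{n}$, with travel time $T$.
Let $s=\vv{n}\cdot\vv{v}$.
Including the Doppler shift $\vv{n}\cdot(\vv{u}_A-\vv{u}_B)$, the fractional frequency offset measured at $B$ is
\begin{equation}\label{eq:oneway}
 y_{AB}=(d_A+q_As)\,\eps_A(t-T)-(d_B+q_Bs)\,\eps_B(t),
\end{equation}
where $\eps_{A}$ and $\eps_B$ are the fields at the two ends.
For $\omega T\ll1$, Eq.~\eqref{eq:mode} gives $\eps_A(t-T)-\eps_B(t)=-(1-s)T\dot\eps$.
For identical ends, to first order in $s$ and in $\omega T$,
\begin{equation}
 y_{AB}=-T\dot\eps\,\left[d_A-s\,(d_A-q)\right].
\end{equation}
The reverse link follows from $s\to-s$.
A noise-cancelled link subtracts half the round-trip shift, leaving
\begin{equation}\label{eq:fiber}
 \tfrac12(y_{AB}-y_{BA})=(d_A-q)\,sT\dot\eps .
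\end{equation}
The $q$ term is the redshift $-\dot{\vv{u}}\cdot(\vv{x}_B-\vv{x}_A)$ of the accelerated frame.
It is therefore the same for a fiber carried along with the ground, with $T$ the straight-line distance.

The fiber signal of Ref.~\cite{Filzinger2025} is Eq.~\eqref{eq:fiber} without $q$.
The limit derived from it thus applies to $d_s-q_\oplus$, where $q_\oplus$ refers to terrestrial matter.
It stands if the hadronic couplings vanish.
For universal coupling, however, $d_s-q_\oplus=0$, as the equivalence principle requires.
Isolating $d_{m_e}$ calls for a signal of zeroth order in $\vv{v}$.

%======================================================

LPF provides one.
It carried two gold-platinum cubes whose centers were $L=0.376$\,m apart~\cite{Armano2016,Boileau2022}.
Between them lay a Zerodur optical bench.
One beam was reflected from the inner face of each cube and then interfered with a reference beam that stayed on the bench~\cite{Heinzel2004,Armano2021}.

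At near-normal incidence the optical path difference is $P=2L+P_s$.
Here $P_s$ is a signed sum of bench dimensions and cube half-widths, and so scales according to Eq.~\eqref{eq:solid}.
Thus $\delta P=2\,\delta L-(P-2L)\,d_s\eps$.
The interferometer measures the phase $2\pi\nu P$, and reports the displacement
\begin{equation}\label{eq:dx}
 \delta x=\frac{\delta(\nu P)}{2\nu}
 =\delta L+L\,d_s\eps+\frac{P}{2}\left(\frac{\delta\nu}{\nu}-d_s\eps\right).
\end{equation}
The last term is negligible for two separate reasons.
The paths were matched, $|P|\ll L$, to reject laser noise.
The laser frequency was also set by a solid length, so that $\delta\nu/\nu\approx d_s\eps$.
Path matching does not remove the term $Ld_s\eps$, because it balances a free distance against a solid one.

The published observable $\Delta g$ is $\delta\ddot x$ with the commanded and other modeled forces per unit mass subtracted~\cite{Armano2016}.
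This subtraction removes the control loop's contribution to $\delta\ddot L$, so the loop does not suppress the signal.
A mode of complex amplitude $\tilde\eps$ therefore produces
\begin{equation}\label{eq:signal}
 \Delta\tilde g=(a+\vv{b}\cdot\vv{v})\,\tilde\eps,\qquad a=-\omega^2L\,d_s .
\end{equation}
The complex vector $\vv{b}$ collects every effect proportional to $\nabla\eps$.
These include a composition difference between the cubes, and spacecraft motion that leaks into the readout through the control loops.
We leave $\vv{b}$ arbitrary.

As a check, universal coupling of strength $d$ is equivalent to fixed constants in the metric $(1+d\eps)^2\eta_{\mu\nu}$.
In that description the bench is rigid and the cubes follow the scale factor.
Their separation changes by $Ld\eps$, in agreement with Eq.~\eqref{eq:dx}.

Equation~\eqref{eq:signal} omits a few small effects.
Tidal forces add a term of order $qv^2\sim10^{-6}q$ to $d_s$.
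The residual stiffness, of order $10^{-6}\,{\rm s^{-2}}$, is below 1\% of $\omega^2$ for $f\geq2$\,mHz.
Relativistic corrections to material sizes~\cite{Pasteka2019} alter only the coefficient of $d_e$.
Lattice spacings and refractive indices depend weakly on nuclear masses, which we estimate mixes the hadronic couplings into $d_s$ at the $10^{-3}$ level.
We neglect this, as is done for the cavities in Ref.~\cite{Filzinger2025}.

%======================================================

A limit must allow for two ways in which the signal could be accidentally small.
The field amplitude is random~\cite{Derevianko2018,Centers2021}, and the gradient term might cancel $a$.
We use the standard halo description, in which the field is a sum of modes with independent circular Gaussian amplitudes and total mean-square amplitude $\eps_0^2$.
The velocities are Gaussian, with dispersion $\sigma_v=(220/\sqrt2)$\,km/s per axis and mean $\bar{\vv{v}}$, where $\bar v\leq250$\,km/s.

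Summed over modes, Eq.~\eqref{eq:signal} gives a circular Gaussian amplitude with variance
\begin{equation}
 \sigma^2=\eps_0^2\left(|a+\vv{b}\cdot\bar{\vv{v}}|^2+\sigma_v^2|\vv{b}|^2\right).
\end{equation}
By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}
 |a|\leq|a+\vv{b}\cdot\bar{\vv{v}}|+\frac{\bar v}{\sigma_v}\,\sigma_v|\vv{b}|
 \leq\sqrt{1+\frac{\bar v^2}{\sigma_v^2}}\;\frac{\sigma}{\eps_0}.
\end{equation}
Hence, for every $\vv{b}$,
\begin{equation}\label{eq:nocancel}
 \sigma^2\geq\eta\,|a|^2\eps_0^2,\qquad
 \eta=\frac{\sigma_v^2}{\sigma_v^2+\bar v^2}\geq0.279 .
\end{equation}
Gradient forces of any size or phase can thus weaken a limit by at most a factor of 1.9.
We include this factor throughout.

Next, let $X=Z+N$, where $Z$ is circular Gaussian with variance $\sigma_Z^2$ and $N$ is any noise independent of $Z$.
The probability density of $Z$ in the complex plane never exceeds $1/(\pi\sigma_Z^2)$.
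For each value of $N$, the event $|X|\leq r$ confines $Z$ to a disk of area $\pi r^2$, so its probability is at most $r^2/\sigma_Z^2$.
Taking $r^2=\sigma_Z^2/20$ shows that
\begin{equation}\label{eq:coverage}
 \sigma_Z^2\leq20\,|X|^2
\end{equation}
with probability at least 95\%.
The noise need not be Gaussian or stationary.

A measured spectrum bounds $|X|$ without access to the time series.
Let $X_j$ be the windowed Fourier coefficient of the segment starting at $t_j$, in the bin nearest $f$.
We normalize it so that a unit sinusoid at the bin center gives $|X_j|=1$.
The one-sided spectral density averaged over $n$ segments is
\begin{equation}
 \hat S=\frac{1}{2Bn}\sum_{j=1}^n|X_j|^2,
\end{equation}
where $B$ is the equivalent noise bandwidth.
Choose $X=n^{-1}\sum_je^{-i\omega t_j}X_j$.
The Cauchy--Schwarz inequality gives $|X|^2\leq2B\hat S$.

The signal adds in phase in $X$, so $\sigma_Z=w\sigma$, where $w$ is the loss for a frequency off the bin center.
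A slowly varying $\vv{b}$ is simply replaced by its average.
For a Blackman--Harris window of length $T_{\rm seg}$, $B=2.0/T_{\rm seg}$ and $w\geq0.909$~\cite{Harris1978}.
Equations~\eqref{eq:nocancel} and \eqref{eq:coverage} then give
\begin{equation}\label{eq:general}
 |a|\,\eps_0\leq\sqrt{\frac{40B\hat S}{\eta w^2}}\leq13.2\sqrt{B\hat S}.
\end{equation}

So far we have treated the modes as having a common frequency.
Their rms spread is $\Delta\omega\approx5.5\times10^{-7}\omega$, which over a run of duration $T_{\rm run}$ lowers $\sigma_Z^2$ by a fraction of about $(\Delta\omega T_{\rm run})^2/12$.
In the cases below, this loss is largest at 0.5\,Hz, where it is roughly 10\%.
We allow for it by raising the prefactor to 14.
Since $|a|\eps_0=\omega L\Gamma|d_s|$, our main result is the 95\% confidence limit
\begin{equation}\label{eq:main}
 |d_e+d_{m_e}|\leq\frac{14\sqrt{B\,\hat S_{\Delta g}(f)}}{2\pi f\,L\,\Gamma},
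\end{equation}
with $2\pi L\Gamma=2.58\times10^{-15}$\,m/s.
It holds bin by bin, whether or not the spectrum contains lines.

%======================================================

We evaluate Eq.~\eqref{eq:main} for two published spectra.
The first~\cite{Armano2016} comes from 6.5 days in April 2016.
It averages 26 periodograms of $4\times10^4$\,s, so $B=5\times10^{-5}$\,Hz.
After correction for pickup of spacecraft motion, it is fitted by $S_0+\omega^4S_x$, with $S_0^{1/2}=5.57\,{\rm fm\,s^{-2}/\sqrt{Hz}}$ and $S_x^{1/2}=34.8\,{\rm fm/\sqrt{Hz}}$.
Between 10\,mHz and 0.5\,Hz, this gives
\begin{equation}\label{eq:april}
 |d_s|\lesssim\left[\left(\frac{0.213\,{\rm Hz}}{f}\right)^2
 +\left(\frac{52.6\,f}{\rm Hz}\right)^2\right]^{1/2}.
\end{equation}

The second~\cite{Armano2018} comes from about 13 days in February 2017.
It averages 10 periodograms of $2\times10^5$\,s, so $B=10^{-5}$\,Hz.
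Its floor above 2\,mHz is $1.74\,{\rm fm\,s^{-2}/\sqrt{Hz}}$.
Between 2 and 10\,mHz, this gives
\begin{equation}\label{eq:feb}
 |d_s|\lesssim\frac{0.030\,{\rm Hz}}{f}.
\end{equation}

Equations~\eqref{eq:april} and \eqref{eq:feb} are smoothed limits, since they use the fitted levels in place of $\hat S$.
Limits in individual bins scatter about them by roughly 10\% and 16\%, respectively, and are weaker on a spectral line.
Miller and Mendes~\cite{Miller2023} searched LPF data from both periods for persistent lines and found no dark matter candidate.
The only such line they report below 1\,Hz is a thruster disturbance near 70\,mHz, where Eq.~\eqref{eq:april} should not be used.

It remains to remove the photon coupling.
Dysprosium spectroscopy bounds the fractional oscillation of the fine-structure constant by about $3\times10^{-17}$~\cite{Zhang2023}.
With that work's stochastic factor of 4.4, this means $|d_e|\lesssim0.8\,f/{\rm Hz}$ above 0.1\,Hz.
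Optical clocks cover lower frequencies~\cite{Kennedy2020,Filzinger2023,Sherrill2023}.
In $|d_{m_e}|\leq|d_s|+|d_e|$, the last term contributes at most a few percent.
Equations~\eqref{eq:april} and \eqref{eq:feb} are therefore limits on $d_{m_e}$ alone.
Table~\ref{tab:limits} lists representative values.

\begin{table}
\caption{\label{tab:limits}
Smoothed 95\% confidence limits on $|d_{m_e}|$ from LPF.
The last column is our estimate of the best level available to the search of Ref.~\cite{Filzinger2025}, calculated as described in the text rather than read from its exclusion curve.
The fiber entries assume $q_\oplus=0$.}
\begin{ruledtabular}
\begin{tabular}{cccl}
$f$ (mHz) & $m_\phi$ (eV) & This work & Earlier search\\
\hline
2   & $8.3\times10^{-18}$ & 15  & $40$ (GPS)\\
10  & $4.1\times10^{-17}$ & 3.0 & $40$ (GPS)\\
20  & $8.3\times10^{-17}$ & 11  & $1\times10^4$ (fiber)\\
60  & $2.5\times10^{-16}$ & 4.8 & $6\times10^3$ (fiber)\\
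200 & $8.3\times10^{-16}$ & 11  & $3\times10^3$ (fiber)\\
500 & $2.1\times10^{-15}$ & 26  & $2\times10^3$ (fiber)\\
\end{tabular}
\end{ruledtabular}
\end{table}

For comparison, we estimate the reach of Ref.~\cite{Filzinger2025} on terms favorable to it.
Its cavities are about 750\,km apart, and the mean projected velocity is $0.41\times220$\,km/s.
With $q_\oplus=0$, Eq.~\eqref{eq:fiber} has amplitude $8.2\times10^{-22}|d_s|$.
A flicker floor of $7\times10^{-17}$~\cite{Schioppo2022} corresponds to $S_y=3.5\times10^{-33}/f$.
Over $4.1\times10^4$\,s, the rms noise amplitude is then $4.1\times10^{-19}(f/{\rm Hz})^{-1/2}$.
With the stochastic factor of 3 used there, and no link noise, the attainable limit is $1.5\times10^3(f/{\rm Hz})^{-1/2}$.
Our limits between 20\,mHz and 0.5\,Hz are lower by factors of about 80 to 1400.

The GPS signal amplitude is $9.5\times10^{-17}$ per unit coupling.
If 30 clocks each have an instability of $10^{-12}(\tau/{\rm s})^{-1/2}$, one-day spectra have a noise amplitude of $1.2\times10^{-15}$, giving a limit near 40.
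The gain from LPF in this band is more modest.
However, the GPS result needs separate limits on $d_{m_e}-d_g$ and $d_{m_q}-d_g$ to isolate $d_{m_e}$, while ours needs only $d_e$.

%======================================================

At lower masses, a much longer baseline is available from Doppler tracking of Cassini~\cite{Armstrong2003}.
These data have already been used to bound a universal coupling~\cite{Blas2017,Zwick2024,Huxhagen2026}.
Our addition is the extension to general couplings through Eq.~\eqref{eq:nocancel}.
Adding Eq.~\eqref{eq:oneway} for the two legs gives the round-trip signal
\begin{equation}\label{eq:twoway}
 y=d_{\rm H}\left[\eps(t-T_2)-\eps(t)\right]+O(v),
\end{equation}
where $T_2\approx5730$\,s.
The coupling of the ground station's hydrogen maser is $d_{\rm H}=4d_e+2d_{m_e}-d_g+\kappa_q(d_{m_q}-d_g)$, with $\kappa_q$ a small nuclear coefficient~\cite{Hees2018}.
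This is the same type of combination that GPS probes.
Equation~\eqref{eq:twoway} has the form of Eq.~\eqref{eq:signal}, with $|a|=2|d_{\rm H}\sin\pi fT_2|$.

The tracking residuals have an Allan deviation $\sigma_y\approx3\times10^{-15}$ at $\tau=1000$\,s~\cite{Asmar2005}.
Such a figure bounds a sinusoidal signal, as exploited for clocks in Ref.~\cite{Kalaydzhyan2017}.
Let $\Delta_j$ be the differences of successive $\tau$-averages of $y$, whose mean square is $2\sigma_y^2$, and set $X=(2/n)\sum_j\Delta_je^{-i\omega t_j}$.
If the samples cover the oscillation phase evenly, Bessel's inequality gives $|X|^2\leq4\sigma_y^2$.
A sinusoid in $y$ enters $X$ with gain $2\sin^2(\pi f\tau)/(\pi f\tau)$.
Equations~\eqref{eq:nocancel} and \eqref{eq:coverage} then yield
\begin{align}\label{eq:cassini}
 |d_{\rm H}|&\leq\sqrt{\frac{20}{\eta}}\,
 \frac{\pi^2f^2\tau\,\sigma_y}{\Gamma\sin^2(\pi f\tau)\,|\sin\pi fT_2|}\notag\\
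 &\approx\frac{0.23\,(f/{\rm mHz})^2}{\sin^2(\pi f\tau)\,|\sin\pi fT_2|}.
\end{align}
For a drifting light time, $|\sin\pi fT_2|$ becomes $\frac12|\langle1-e^{-i\omega T_2}\rangle|$.

Equation~\eqref{eq:cassini} gives $0.025$ at $4\times10^{-19}$\,eV and $0.05$ at $1.8\times10^{-18}$\,eV, about three orders of magnitude below the GPS level.
It is less secure than the LPF result, because it assumes that the orbit fit does not absorb the signal.
We therefore use it only between 0.1 and 2\,mHz, where a tracking pass contains several periods.
We also exclude the neighborhoods of its nulls, of harmonics of the daily tracking schedule, and of Earth's radial modes.

To isolate the electron coupling, write $d_{m_e}=d_{\rm H}-(d_{\rm H}-d_s)-d_e$.
The maser--cavity comparison of Ref.~\cite{Kennedy2020} measures the bracketed difference below 1\,mHz, whatever the value of $\kappa_q$.
In that work's conventions, an amplitude limit $A$ on the frequency ratio adds $0.02\,(A/10^{-15})(f/{\rm mHz})$ to Eq.~\eqref{eq:cassini}.

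Like those of Ref.~\cite{Filzinger2025}, our limits concern the dark matter oscillation itself.
For a pure electron coupling or a universal one, searches for static scalar forces remain far stronger~\cite{Arvanitaki2015,Berge2018,Hees2018}, and we do not improve on them.
Those searches constrain products of the charges $q$, in which $d_{m_e}$ has a weight of only a few times $10^{-4}$.
Hadronic contributions can offset it, so they do not isolate $d_{m_e}$, and they can weaken greatly for nongeneric couplings~\cite{Oswald2022,Banerjee2023}.

Existing data could take the method further.
The GRACE Follow-On interferometer measures a 220\,km free baseline with a cavity-stabilized laser~\cite{Abich2019}.
Its range responds to the laser frequency as $L\,\delta\nu/\nu$~\cite{Muller2022}, so Eq.~\eqref{eq:general} applies with $a=Ld_s$.
The measured noise is $10\,{\rm nm/\sqrt{Hz}}$ at 40\,mHz and $0.3\,{\rm nm/\sqrt{Hz}}$ at 1\,Hz~\cite{Abich2019}.
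A one-day spectrum at these levels would reach $|d_s|\approx0.7$ and $0.5$, respectively.
These values are projections, not limits.

In conclusion, comparing a solid with a freely falling baseline gives a dark matter signal that survives for universal coupling and cannot be cancelled by gradient forces.
The published LPF spectra imply $|d_{m_e}|\lesssim3$ to $30$ between $8\times10^{-18}$ and $2\times10^{-15}$\,eV.
To our knowledge, these are the strongest direct limits on $d_{m_e}$ alone in this range.
Above $7\times10^{-17}$\,eV, they improve on the fiber-link limit by about two to three orders of magnitude, and they cover the universal coupling for which the signal behind that limit vanishes.

\end{document}
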